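\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{lemma}{{\bf Lemma}}
\newtheorem{cor}{{\bf Corollary}}

\begin{document}

\title{A SHORT PROOF OF THE DECOMPOSITION OF THE VIRTUAL PURE BRAID GROUP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary and self-contained proof of Bardakov's theorem that the
virtual pure braid group $VP_n$ is an iterated semi-direct product of free groups.
A free basis of the kernel of $VP_n \to VP_{n-1}$ is read off from the Cayley graph
of $VP_{n-1}$. The proof uses nothing about $VP_{n-1}$ except its presentation.
\end{abstract}

\maketitle

Virtual braids were introduced by Kauffman \cite{Ka} together with virtual links.
As in the classical case, they form a group $VB_n$ which maps onto the symmetric
group. The kernel of this map is the virtual pure braid group $VP_n$.

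Deleting the last string of a classical pure braid is a split epimorphism with free
kernel, and this leads to a normal form for braids \cite{Mar}. The main theorem of
Bardakov's paper \cite[Theorem 2]{Bar} is the virtual analogue:
$$
VP_n = V_{n-1}^* \rtimes VP_{n-1},
$$
where $V_{n-1}^*$ is free, of rank $2$ for $n=2$ and of infinite rank for $n\geq 3$.
Later accounts, such as \cite{BB, SW}, quote the theorem from \cite{Bar}, and we know
of no other proof for general $n$.

The difficulty is the freeness of $V_{n-1}^*$. The argument in \cite{Bar} is an
induction. It uses tables of conjugation formulas and the normal form in $VP_{n-1}$
to select a family of conjugates, the reduced powers of generators. Freeness is then
inferred from the fact that the relations involving the last string are conjugation
formulas. For $n\geq 4$, however, $VP_{n-1}$ has relations of its own. They impose
identities on the conjugates, and these identities are not examined there (see the
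remark at the end of Section~3).

In the present note the induction on normal forms, the tables and the reduced powers
are replaced by one observation. If the strings are renumbered after each crossing,
then the relations of $V_{n-1}^*$ along an edge of the Cayley graph of $VP_{n-1}$
leave exactly one free parameter. The relations of $VP_{n-1}$ say precisely that
certain products of these parameters do not depend on the path. The values of these
products, together with the $2(n-1)$ generators involving the last string, form a
free basis. The only computation is a check on a square and a hexagon.

Several ingredients come from earlier work. The presentation of $VP_n$ is due to
Bardakov \cite{Bar}; we reprove it in Section~2. Our presentation of the kernel is of
the usual Reidemeister--Schreier kind. Naik, Nanda and Singh \cite[Theorem 4.1]{NNS}
use such a presentation for pure virtual twin groups, where the relations merely
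identify generators. The renumbering turns the relations of $VP_{n-1}$ into those of
the Artin group found by Rabenda \cite{Ra} and by Bardakov and Bellingeri \cite{BB}.
Gavazzi \cite[Theorem 5.19]{Ga} showed that the standard complexes of these two
groups have a common covering. Finally, the last identity checked in
Lemma~\ref{closed} is a familiar form of the braid relation for Artin's action on a
free group \cite{Bir}. None of these results is assumed below.

\section{Virtual braids and semi-direct products}

We take the presentation of $VB_n$ from \cite{Ver} as its definition. The generators
are $\sigma_i$ and $\rho_i$, $1\leq i\leq n-1$. The $\rho_i$ satisfy the Coxeter
relations of the transpositions $(i,i+1)$ in $S_n$. The remaining relations, in which
$|i-j|\geq 2$, are the braid relations
\begin{equation}\label{braid}
\sigma_i\sigma_j=\sigma_j\sigma_i,\qquad
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},
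\end{equation}
and the mixed relations
\begin{equation}\label{mixed}
\sigma_i\rho_j=\rho_j\sigma_i,\qquad
\rho_i\rho_{i+1}\sigma_i=\sigma_{i+1}\rho_i\rho_{i+1}.
\end{equation}
The group $VP_n$ is the kernel of the homomorphism $VB_n\to S_n$ which sends both
$\sigma_i$ and $\rho_i$ to $(i,i+1)$. This homomorphism identifies
$\langle\rho_1,\ldots,\rho_{n-1}\rangle$ with $S_n$. Permutations are composed from
right to left.

We shall use the following standard fact twice.

\begin{lemma}\label{quot}
Let $R$ be a subset of $N$. The quotient of $N\rtimes Q$ by the relators $R$ is
$\overline N\rtimes Q$, where $\overline N$ is the quotient of $N$ by the relators
$qrq^{-1}$, $q\in Q$, $r\in R$.
\end{lemma}

\begin{proof}
The normal closure of the elements $qrq^{-1}$ in $N$ is invariant under $Q$. Hence it
is the normal closure of $R$ in $N\rtimes Q$.
\end{proof}

\section{A presentation of the virtual pure braid group}

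For $i\neq j$ choose $w\in S_n$ with $w(1)=i$, $w(2)=j$, and put
$$
\lambda_{ij}=w\,\rho_1\sigma_1^{-1}\,w^{-1}.
$$
The choice does not matter, since $\rho_3,\ldots,\rho_{n-1}$ commute with $\rho_1$
and $\sigma_1$. Thus
\begin{equation}\label{action}
w\lambda_{ij}w^{-1}=\lambda_{w(i),w(j)},\qquad w\in S_n.
\end{equation}
Conjugation by $\rho_i\rho_{i+1}$ sends $\rho_i$, $\sigma_i$, $\lambda_{i,i+1}$ to
$\rho_{i+1}$, $\sigma_{i+1}$, $\lambda_{i+1,i+2}$. So for all $i$
\begin{equation}\label{sigma}
\sigma_i^{-1}=\rho_i\lambda_{i,i+1}.
\end{equation}
In particular, the $\lambda_{ij}$ are the elements denoted in the same way in
\cite{Bar}.

\begin{theorem}[Bardakov]\label{pres}
We have $VB_n=VP_n\rtimes S_n$. The group $VP_n$ has generators $\lambda_{ij}$,
$1\leq i\neq j\leq n$, and defining relations
\begin{align}
\lambda_{ij}\lambda_{kl}&=\lambda_{kl}\lambda_{ij},\label{square}\\
\lambda_{jk}\lambda_{ik}\lambda_{ij}&=\lambda_{ij}\lambda_{ik}\lambda_{jk},
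\label{hexagon}
\end{align}
with pairwise different indices.
\end{theorem}

\begin{proof}
Let $L$ be the free group on the symbols $\lambda_{ij}$, with $S_n$ acting by
(\ref{action}). The elements $\sigma_i$ of $L\rtimes S_n$ defined by (\ref{sigma})
satisfy (\ref{mixed}). Conversely, we derived (\ref{action}) and (\ref{sigma})
without using (\ref{braid}). So the two substitutions are mutually inverse, and
$VB_n$ is the quotient of $L\rtimes S_n$ by the relations (\ref{braid}).

In $L\rtimes S_n$ we have
$\sigma_i^{-1}\sigma_j^{-1}=\rho_i\rho_j\,\lambda_{i,i+1}\lambda_{j,j+1}$ for
$|i-j|\geq 2$. For $j=i+1$, $k=i+2$ we have
$$
\sigma_i^{-1}\sigma_j^{-1}\sigma_i^{-1}
=\rho_i\rho_j\rho_i\,\lambda_{jk}\lambda_{ik}\lambda_{ij},\qquad
\sigma_j^{-1}\sigma_i^{-1}\sigma_j^{-1}
=\rho_j\rho_i\rho_j\,\lambda_{ij}\lambda_{ik}\lambda_{jk}.
$$
Hence the relations (\ref{braid}) are equivalent to instances of (\ref{square}) and
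(\ref{hexagon}), whose $S_n$-conjugates are all the instances. Now apply
Lemma~\ref{quot}. By (\ref{sigma}), the projection onto $S_n$ is the one that defines
$VP_n$.
\end{proof}

\section{The decomposition of the virtual pure braid group}

Denote by $V_{n-1}^*$ the normal closure in $VP_n$ of the elements $\lambda_{in}$ and
$\lambda_{ni}$, $1\leq i\leq n-1$.

\begin{theorem}[Bardakov]\label{main}
For every $n\geq 2$,
$$
VP_n=V_{n-1}^*\rtimes VP_{n-1}
=V_{n-1}^*\rtimes(V_{n-2}^*\rtimes(\cdots\rtimes(V_2^*\rtimes V_1^*)\cdots)).
$$
The group $V_1^*$ is free of rank $2$, and $V_i^*$ is free of infinite rank for
$i\geq 2$.
\end{theorem}

Fix $n\geq 2$ and write $G=VP_{n-1}$, $K=V_{n-1}^*$ (the group $VP_1$ is trivial).
The indices $i,j,k,p,q,r$ now run over $1,\ldots,n-1$.

\subsection{The relations of the kernel}

Let $\Gamma$ be the Cayley graph of $G$. Its vertices are the elements $g\in G$, and
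its edges go from $g$ to $g\lambda_{ij}$. The transpositions $(i,j)$ satisfy
(\ref{square}) and (\ref{hexagon}); both sides of (\ref{hexagon}) become $(i,k)$. So
there is a homomorphism
$$
G\longrightarrow S_{n-1},\quad g\longmapsto\bar g,\qquad
\bar\lambda_{ij}=(i,j).
$$
The {\it type} of the edge from $g$ to $g\lambda_{ij}$ is the ordered pair
$(\bar g(j),\bar g(i))$.

Let $H$ be a group. A {\it state} is a tuple $(x_1,y_1,\ldots,x_{n-1},y_{n-1})$ of
elements of $H$. A {\it step of type} $(p,q)$ is a passage from a state $(x,y)$ to a
state $(x',y')$ such that
\begin{equation}\label{step}
x'_px'_q=x_px_q,\qquad x'_py'_q=y_px_q,\qquad y'_py'_q=y_py_q,
\end{equation}
and $x'_r=x_r$, $y'_r=y_r$ for $r\neq p,q$. A {\it colouring} in $H$ assigns a state
to each vertex of $\Gamma$ so that every edge is a step of its own type.

Put $a_i=\lambda_{in}$ and $b_i=\lambda_{ni}^{-1}$. Assign to the vertex $g$ the
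state in $K$ given by
\begin{equation}\label{univ}
x_{\bar g(i)}=g\,a_i\,g^{-1},\qquad y_{\bar g(i)}=g\,b_i\,g^{-1}.
\end{equation}

\begin{lemma}\label{kernel}
We have $VP_n=K\rtimes G$. The states $(\ref{univ})$ form a colouring, and their
entries generate $K$. Every colouring in a group $H$ is the image of this one under a
homomorphism $K\to H$.
\end{lemma}

\begin{proof}
Write $t=\lambda_{ij}$. Relation (\ref{hexagon}) for the triples $(i,j,n)$,
$(i,n,j)$, $(n,i,j)$ reads
$$
t\,a_ia_j\,t^{-1}=a_ja_i,\qquad t\,a_ib_j\,t^{-1}=b_ja_i,\qquad
t\,b_ib_j\,t^{-1}=b_jb_i.
$$
The relations (\ref{square}) containing $n$ say that $t$ commutes with $a_k$ and
$b_k$ for $k\neq i,j$. By Theorem~\ref{pres}, $VP_n$ is obtained by imposing all
these relations on the free product of $G$ with the free group on the $a_i$, $b_i$.
This free product is $N\rtimes G$, where $N$ is free on the elements $ga_ig^{-1}$,
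$gb_ig^{-1}$, $g\in G$, and the relators lie in $N$. By Lemma~\ref{quot},
$VP_n=K\rtimes G$, and $K$ is presented by these elements and the $G$-conjugates of
these relations.

Let $g'=gt$. Then $p=\bar g(j)=\bar g'(i)$ and $q=\bar g(i)=\bar g'(j)$ give the type
of the edge from $g$ to $g'$, and $\bar g$, $\bar g'$ agree on the other indices. In
the notation (\ref{univ}), the relations for $t$, conjugated by $g$, say exactly that
this edge is a step of type $(p,q)$. The lemma follows.
\end{proof}

\subsection{Solving the relations}

The {\it weight} of a step of type $(p,q)$ is the element $z=x_p^{-1}x'_p$, so that
\begin{equation}\label{weight}
x'_p=x_pz,\qquad x'_q=z^{-1}x_q.
\end{equation}
Given $z$ and any state $(x,y)$, we know $x'_p$, and the three equations (\ref{step})
determine $x'_q$, $y'_q$, $y'_p$ in turn. Given $z$ and any state $(x',y')$, we know
$x_p$, and they determine $x_q$, $y_p$, $y_q$ in turn. Thus a type and a weight define
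a bijection of the set of states.

Suppose that each edge $e$ of $\Gamma$ is given a weight $z(e)\in H$. These bijections
and their inverses then transport states along paths. For a type $s$ and a path
$\gamma$, let $z_s(\gamma)$ be the product, from left to right along $\gamma$, of the
weights of the edges of type $s$. An edge traversed backwards contributes the inverse
of its weight. We call $z$ {\it exact} if, for every $s$, the element $z_s(\gamma)$
depends only on the endpoints of $\gamma$.

\begin{lemma}\label{closed}
The weights of a colouring are exact. Conversely, if $z$ is exact, then every state
at the vertex $1$ extends to a colouring with weights $z$.
\end{lemma}

\begin{proof}
Let $\gamma$ and $\delta$ be the paths which start at a vertex $g$ and spell the left
and right sides of a defining relation of $G$. We claim that, for any weights and any
state at $g$,
\begin{itemize}
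\item[$(*)$] transport along $\gamma$ and along $\delta$ gives the same state if and
only if $z_s(\gamma)=z_s(\delta)$ for every type $s$.
\end{itemize}
This suffices. Indeed, two paths with the same endpoints differ by a sequence of
exchanges $\gamma\leftrightarrow\delta$ and insertions or deletions of backtracks. So
$(*)$ shows that the weights of a colouring are exact. It also shows that, for exact
weights, transport from the vertex $1$ is independent of the path and hence defines a
colouring.

{\it Relation} (\ref{square}). The two edges of $\gamma$ have disjoint pairs as their
types, and $\delta$ has the same types in the opposite order. The two steps involve
disjoint sets of coordinates, and the outcome of each determines and is determined by
its weight. This gives $(*)$.

{\it Relation} (\ref{hexagon}). Put $(p,q,r)=(\bar g(k),\bar g(j),\bar g(i))$. The
types along $\gamma$ are $(p,q)$, $(q,r)$, $(p,q)$; call the weights $z_1,z_2,z_3$.
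The types along $\delta$ are $(q,r)$, $(p,q)$, $(q,r)$; call the weights
$w_1,w_2,w_3$. By (\ref{weight}), the two paths carry $(x_p,x_q,x_r)$ to
\begin{gather*}
\bigl(x_p\,z_1z_3,\ \ (z_1z_3)^{-1}x_q\,z_2,\ \ z_2^{-1}x_r\bigr),\\
\bigl(x_p\,w_2,\ \ w_2^{-1}x_q\,w_1w_3,\ \ (w_1w_3)^{-1}x_r\bigr).
\end{gather*}
These triples agree if and only if $z_1z_3=w_2$ and $z_2=w_1w_3$, which is the
condition on weights in $(*)$.

It remains to show that, when the triples agree, so do the final values of
$y_p,y_q,y_r$. These values can be recovered from $x_p,x_q,x_r$ and the products
$$
u_0=x_px_qx_r,\quad u_1=y_px_qx_r,\quad u_2=y_py_qx_r,\quad u_3=y_py_qy_r,
$$
so it is enough to follow the products. Equations (\ref{step}) give
$$
y'_px'_q=(y'_py'_q)(x'_py'_q)^{-1}(x'_px'_q)=(y_py_q)(y_px_q)^{-1}(x_px_q).
$$
Hence, whatever its weight, a step of type $(p,q)$ replaces $u_1$ by
$u_2u_1^{-1}u_0$ and fixes the other three products. Likewise, a step of type $(q,r)$
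replaces $u_2$ by $u_3u_2^{-1}u_1$ and fixes the other three. The successive values of
the pair $(u_1,u_2)$ are therefore
$$
\begin{array}{c|c}
\text{along }\gamma & \text{along }\delta\\ \hline
(u_2u_1^{-1}u_0,\ u_2) & (u_1,\ u_3u_2^{-1}u_1)\rule{0pt}{14pt}\\[2pt]
(u_2u_1^{-1}u_0,\ u_3u_1^{-1}u_0) & (u_3u_2^{-1}u_0,\ u_3u_2^{-1}u_1)\\[2pt]
(u_3u_2^{-1}u_0,\ u_3u_1^{-1}u_0) & (u_3u_2^{-1}u_0,\ u_3u_1^{-1}u_0)
\end{array}
$$
The final values agree, which proves $(*)$.
\end{proof}

\subsection{A free basis and the proof of Theorem \ref{main}}

For a type $s$, let $\Gamma_s$ be the graph obtained from $\Gamma$ by deleting all
edges of type $s$. From now on $z$ denotes the weights of the colouring (\ref{univ}).
They are exact by Lemma~\ref{closed}. So for each connected component $C$ of
$\Gamma_s$ we may put
$$
f_{s,C}=z_s(\gamma)\in K,
$$
where $\gamma$ is any path in $\Gamma$ from $1$ to a vertex of $C$. The choice of the
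vertex does not matter, because paths in $C$ have no edges of type $s$. If $1\in C$,
then $f_{s,C}=1$.

\begin{lemma}\label{basis}
The group $K$ is freely generated by the elements $a_i$, $b_i$ and $f_{s,C}$, where
$s$ runs over all types and $C$ over the components of $\Gamma_s$ not containing $1$.
\end{lemma}

\begin{proof}
If an edge $e$ of type $s$ starts in the component $C$ of $\Gamma_s$ and ends in the
component $D$, then
\begin{equation}\label{potential}
z(e)=f_{s,C}^{-1}\,f_{s,D}.
\end{equation}
Transport from the vertex $1$ expresses every entry of the colouring (\ref{univ}) as
a word in the $a_i$, $b_i$ and the weights. So the listed elements generate $K$.

Let $F$ be the free group on corresponding letters $\hat a_i$, $\hat b_i$,
$\hat f_{s,C}$, and put $\hat f_{s,C}=1$ when $1\in C$. Define weights in $F$ by
$\hat z(e)=\hat f_{s,C}^{-1}\hat f_{s,D}$, as in (\ref{potential}). If a path $\gamma$
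starts in a component $C$ of $\Gamma_s$ and ends in a component $D$, then the product
$\hat z_s(\gamma)$ telescopes to $\hat f_{s,C}^{-1}\hat f_{s,D}$. Thus $\hat z$ is
exact.

By Lemma~\ref{closed}, there is a colouring in $F$ with weights $\hat z$ and with
state $x_i=\hat a_i$, $y_i=\hat b_i$ at the vertex $1$. By Lemma~\ref{kernel}, it is
the image of (\ref{univ}) under a homomorphism $K\to F$. This homomorphism sends
$a_i$, $b_i$, $z(e)$ to $\hat a_i$, $\hat b_i$, $\hat z(e)$, and hence $f_{s,C}$ to
$\hat f_{s,C}$. So the listed generators satisfy no nontrivial relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas~\ref{kernel} and~\ref{basis}, applied for each $n$, give the decomposition and
the freeness of its factors. It remains to find the ranks.

For $n=2$ there are no types, and the basis is $a_1,b_1$. For $n=3$ the group $G$ is
free on $\lambda_{12},\lambda_{21}$, so $\Gamma$ is a tree with infinitely many edges
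of each type. Then each $\Gamma_s$ has infinitely many components, and $V_2^*$ has
infinite rank.

For $n>3$, send to $1$ every generator of $VP_n$ having an index outside $\{1,2,n\}$,
and rename $n$ as $3$. In a relation (\ref{square}) or (\ref{hexagon}) containing such
an index, at most one letter survives on each side, and it is the same on both sides.
We thus obtain an epimorphism $VP_n\to VP_3$. It maps $V_{n-1}^*$ onto $V_2^*$, so
$V_{n-1}^*$ is not finitely generated.
\end{proof}

Theorems~\ref{pres} and~\ref{main} give a normal form of the same shape as in
\cite{Bar}.

\begin{cor}\label{nf}
Each virtual braid on $n$ strings has exactly one expression
$w_1w_2\cdots w_{n-1}\,\pi$, where $\pi\in S_n$ and $w_i$ is a reduced word in the
basis of $V_i^*$ given by Lemma~$\ref{basis}$.
\end{cor}

\noindent{\bf Remark.} Some check against the relations of $G$, such as $(*)$, is
necessary: conjugation formulas alone do not make a kernel free. For example, in the
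group
$$
\langle\, a,b,s,t \mid st=ts,\ a^s=ab,\ b^s=b,\ a^t=a,\ b^t=b^{-1}\,\rangle,
$$
where $a^s=s^{-1}as$, the equality $a^{st}=a^{ts}$ forces $b^2=1$. Yet $b\neq 1$, as
one sees by sending $a$ and $s$ to generators of the dihedral group of order $8$, $b$
to their commutator, and $t$ to $1$.

\medskip
\noindent{\bf Problem.} The proof of Lemma~\ref{basis} reduces the computation of the
normal form in Corollary~\ref{nf} to deciding whether two vertices lie in the same
component of $\Gamma_s$. How efficiently can this be decided?

\begin{thebibliography}{99}

\bibitem{Ka}
L. H. Kauffman, Virtual knot theory, European J. Combin., 20, No.~7 (1999), 663--690.

\bibitem{Mar}
A. A. Markoff, Foundations of the algebraic theory of braids, Trudy Mat. Inst.
Steklova, No.~16 (1945), 1--54.

\bibitem{Bar}
V. G. Bardakov, The virtual and universal braids, Fund. Math., 184 (2004), 1--18
(arXiv:math/0407400).

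\bibitem{BB}
V. G. Bardakov, P. Bellingeri, Combinatorial properties of virtual braids, Topology
Appl., 156, No.~6 (2009), 1071--1082.

\bibitem{SW}
A. I. Suciu, H. Wang, Pure virtual braids, resonance, and formality,
arXiv:1602.04273.

\bibitem{NNS}
T. K. Naik, N. Nanda, M. Singh, Structure and automorphisms of pure virtual twin
groups, arXiv:2008.10035.

\bibitem{Ra}
L. Rabenda, M\'emoire de DEA, Universit\'e de Bourgogne, 2003.

\bibitem{Ga}
F. Gavazzi, Spaces related to virtual Artin groups, arXiv:2410.08640.

\bibitem{Bir}
J. S. Birman, Braids, links, and mapping class groups, Princeton Univ. Press, 1974.

\bibitem{Ver}
V. V. Vershinin, On homology of virtual braids and Burau representation, J. Knot
Theory Ramifications, 10, No.~5 (2001), 795--812.

\end{thebibliography}
\end{document}
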